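\documentclass[11pt,a4paper]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}[chapter]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak f}
\newcommand{\uu}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\gra}{graph}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
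\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Formal and Smooth Deformation of Dirac Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the formal obstruction theory of Dirac structures also governs
their smooth deformations. The first chapter shows that it does for a Dirac
structure integrated by a compact Lie groupoid whose source fibres have first
Betti number zero: all obstruction classes vanish, and every formal deformation
is the Taylor series of a smooth one. The second chapter constructs group
actions on tori with formal deformations that cannot be realized smoothly. The
third chapter suspends these actions. This gives a closed Poisson manifold on
which every deformation of finite order extends, although some cocycles are not
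tangent to any smooth deformation. The main result is a Dirac structure
$L\subset TM\oplus T^*M$ on a closed manifold which has $H^3(L)=0$ and
infinite-dimensional $H^2(L)$, and which is nevertheless rigid up to
diffeomorphisms and exact gauge transformations. Every cocycle extends
formally, but only the exact ones extend smoothly.
\end{abstract}

\chapter*{Introduction}

Symplectic forms, Poisson brackets and systems with constraints have a common
description in terms of Dirac structures. These were introduced by Courant
\cite{Cou} and placed in the setting of Courant algebroids by Liu, Weinstein
and Xu \cite{LWX}. To understand how such a system reacts to a perturbation of
its kinematics, one wants to know the Dirac structures near a given one.

The first step is to replace families by formal power series. Keller \cite{K}
proved that a deformation of order $n$ of a Dirac structure $L$ extends to
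order $n+1$ exactly when a certain class in the Lie algebroid cohomology
$H^3(L)$ vanishes; see also Keller and Waldmann \cite{KW}, and Roytenberg
\cite{Roy} for the deformation equation. This theory has since been refined.
Fr\'egier and Zambon \cite{FZ} described it by an $L_\infty$-algebra.
Gualtieri, Matviichuk and Scott \cite{GMS} showed that this algebra does not
depend, up to isomorphism, on the choice of a complement to $L$. Ariel, Rubio
and Zambon \cite{ARZ} studied when the complement can be chosen integrable.

Less is known about the second step, from power series to smooth families. In
finite dimensions the implicit function theorem settles it as soon as the
obstruction space vanishes, as Nijenhuis and Richardson showed for Lie algebras
\cite{NR}. For elliptic complexes one has Kuranishi's method, which was applied
to generalized complex structures in \cite{Gua,CP}. The complex of a real Dirac
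structure, however, is elliptic only when the anchor is surjective. Beyond that
case there are results for special structures, such as those of M\u arcu\c t
on Lie--Poisson spheres \cite{Mar} and of Geudens, Tortorella and Zambon on
symplectic foliations \cite{GTZ}. For coisotropic submanifolds, Oh and Park
asked whether formal unobstructedness implies smooth unobstructedness
\cite[Question~11.2 in the arXiv version]{OP}.

The aim of this paper is to decide the corresponding question for Dirac
structures. The strongest natural improvement of Keller's theorem would say
that, on a closed manifold, his classes are the only obstructions to smooth
deformation. It would contain the following statement.
\begin{quote}
$(\ast)$ If $M$ is closed and $H^3(L)=0$, then every $2$-cocycle of $L$ is
tangent to a smooth family of Dirac structures.
\end{quote}
We prove the smooth version of the theorem for a class of Dirac structures that
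need be neither regular nor elliptic. We then show that without an additional
hypothesis even $(\ast)$ is false. We know of no earlier counterexample.

The first chapter contains the positive result. Suppose that $L$ is integrated
by a compact Lie groupoid with connected source fibres of first Betti number
zero. Then every deformation, of finite or infinite order, is the jet of a
smooth one, whatever $H^3(L)$ is (Corollary~\ref{cor:compact}). This holds in
every Courant algebroid.

The second chapter constructs two finitely presented groups acting on tori.
Each has one relation that can always be solved in formal power series, but
that forces two of the generators to act trivially in every nearby smooth
action. The construction uses the local rigidity theorem of Fisher and Margulis
\cite{FM} and adapts a vanishing argument of Katok and Katok \cite{KK}.

The third chapter turns these actions into Dirac structures. The first action
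gives a closed Poisson manifold of dimension $16$ on which all obstruction
classes of all deformations vanish, while the cocycles tangent to smooth
deformations lie in a subspace of infinite codimension
(Theorem~\ref{thm:poisson}). The second gives our main result
(Theorem~\ref{thm:main}): a Dirac structure in the standard Courant algebroid
of a closed manifold with $H^3(L)=0$ and $\dim H^2(L)=\infty$, such that every
nearby Dirac structure is isomorphic to $L$. For this structure $(\ast)$ fails
for every cocycle that is not exact.

The appendix states the results that we quote from other fields.

\chapter{Smooth Extension of Deformations}

We recall the formal theory and then give a criterion under which its
deformations can be realized smoothly. Throughout, $M$ is a closed manifold and
$E\to M$ is a Courant algebroid of split signature with anchor $\rho$. As in
\cite{K}, the bracket is the one that is not skew-symmetric.

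\section{Formal and smooth deformations}

Let $L\subset E$ be a Dirac structure. We write
$\Omega^k(L)=\Gamma(\Wedge^kL^*)$, and $d_L$ and $H^k(L)$ for the Lie algebroid
differential and cohomology. Choose an isotropic complement of $L$ and identify
it with $L^*$. The maximal isotropic subbundles near $L$ are then the graphs of
forms $\omega\in\Omega^2(L)$. Such a graph is a Dirac structure exactly when
the $3$-form
\begin{equation}\label{eq:MC}
\MC(\omega)(s_1,s_2,s_3)=
\langle[s_1+\omega s_1,s_2+\omega s_2],s_3+\omega s_3\rangle
\end{equation}
vanishes. It is the sum of $d_L\omega$, a quadratic term and a cubic term
\cite[\S3.3]{K}.

\begin{definition}
A \emph{deformation of order $n$} is a series
$\omega_t=t\omega_1+t^2\omega_2+\dots$ with $\MC(\omega_t)\equiv0$ modulo
$t^{n+1}$. For $n=\infty$ we call it a \emph{formal deformation}. A
\emph{smooth deformation} is a smooth curve $\omega_t$ in $\Omega^2(L)$,
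defined near $t=0$, with $\omega_0=0$ and $\MC(\omega_t)=0$. The cocycle
$\dot\omega_0$ is said to be \emph{tangent} to it.
\end{definition}

These notions do not depend on the complement \cite[\S3.3]{K}. The theorem from
which we start is the following.

\begin{theorem}[{\cite[\S3.7]{K}}]\label{thm:keller}
Let $\omega_t=t\omega_1+\dots+t^n\omega_n$ be a deformation of order $n$, and
write $\MC(\omega_t)=-t^{n+1}R_{n+1}+\dots$. Then $R_{n+1}$ is closed, and
$\omega_t$ extends to order $n+1$ if and only if $[R_{n+1}]=0$ in $H^3(L)$.
\end{theorem}

\section{Gauge transformations}

There are two ways of moving $L$ that require no analysis. The first is a gauge
transformation by a $2$-form that is closed along the leaves. Gauge
transformations were used to integrate cocycles by Hitchin \cite{Hit}, and
leafwise ones in \cite[Proposition~5.3]{GTZ}. The second is the flow of a
section of $E$.

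Let $\rho^*:T^*M\to E$ be the adjoint of the anchor, and let
$\rho_L^*:\Omega^\bullet(M)\to\Omega^\bullet(L)$ be the pull-back, which is a
chain map. For $\beta\in\Omega^2(M)$ put
$\tau_\beta e=e+\rho^*(i_{\rho e}\beta)$, and let
\[
\mathcal Z=\{\beta\in\Omega^2(M):\rho_L^*d\beta=0\}.
\]

\begin{lemma}\label{lem:gauge}
Let $\beta_t\in\mathcal Z$ and $\xi_t\in\Gamma(L^*)$ be smooth curves that
vanish at $t=0$, with Taylor coefficients $\beta_i$ and $\xi_i$. They determine
a smooth deformation whose $i$-th Taylor coefficient is
\[
\rho_L^*\beta_i-d_L\xi_i+(\text{terms depending only on }\beta_j,\xi_j
\text{ with }j<i).
\]
\end{lemma}

\begin{proof}
Since $\rho\rho^*=0$, the map $\tau_\beta$ is orthogonal. The Courant axioms
give $[e,\rho^*\lambda]=\rho^*\Lie_{\rho e}\lambda$ and
$[\rho^*\lambda,e]=-\rho^*i_{\rho e}d\lambda$ for $1$-forms $\lambda$. Hence
\[
[\tau_\beta e_1,\tau_\beta e_2]
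=\tau_\beta[e_1,e_2]+\rho^*(i_{\rho e_2}i_{\rho e_1}d\beta),
\]
and $\tau_\beta L$ is a Dirac structure for $\beta\in\mathcal Z$.

The operator $[\dot\xi_t,\cdot\,]$ is an infinitesimal automorphism of $E$. As
$M$ is closed, it integrates to a smooth family of automorphisms $\Phi_t$ with
$\Phi_0=\id$. Define $\omega_t$ by $\gra\omega_t=\Phi_t\tau_{\beta_t}L$. The
coefficients $\beta_i$ and $\xi_i$ first enter $\Phi_t\tau_{\beta_t}s$ through
the term $t^i(\rho^*i_{\rho s}\beta_i+[\xi_i,s])$. The claim follows from
$\langle[\xi,s_1],s_2\rangle=-d_L\xi(s_1,s_2)$; see \cite[\S3.3]{K}.
\end{proof}

\begin{theorem}\label{thm:smooth}
Suppose that every $2$-cocycle of $L$ has the form $\rho_L^*\beta-d_L\xi$ with
$\beta\in\Omega^2(M)$, not necessarily closed. Then every deformation of order
$n\le\infty$ agrees to order $n$ with a smooth deformation. In particular, all
obstruction classes $[R_{n+1}]$ vanish.
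\end{theorem}

\begin{proof}
Let $\omega_t$ be the given deformation and let $i\le n$. Suppose that
$\beta_j,\xi_j$ have been chosen for $j<i$ so that the smooth deformation
$\omega'_t$ given by the polynomials $\sum_{j<i}t^j\beta_j$ and
$\sum_{j<i}t^j\xi_j$ agrees with $\omega_t$ to order $i-1$. Comparing the
coefficients of $t^i$ in $\MC(\omega_t)$ and $\MC(\omega'_t)$ shows that
$\omega_i-\omega'_i$ is closed. Write it as $\rho_L^*\beta_i-d_L\xi_i$. Then
$\beta_i\in\mathcal Z$, and by Lemma~\ref{lem:gauge} we obtain agreement to
order $i$.

For finite $n$ this finishes the proof. For $n=\infty$, Borel's lemma provides
smooth curves $\beta_t=\sum_i\chi(t/\epsilon_i)t^i\beta_i$ and
$\xi_t=\sum_i\chi(t/\epsilon_i)t^i\xi_i$ with the chosen Taylor coefficients.
Here $\chi$ is a cut-off function and $\epsilon_i\to0$ fast enough. Since
$\beta_t\in\mathcal Z$, Lemma~\ref{lem:gauge} applies.
\end{proof}

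\section{Dirac structures of compact type}

\begin{proposition}\label{prop:compact}
Let $L$ be the Lie algebroid of a compact Hausdorff Lie groupoid whose source
fibres are connected and have first Betti number zero. Then the hypothesis of
Theorem~\ref{thm:smooth} holds.
\end{proposition}

\begin{proof}
By Theorem~\ref{q:lin}, each orbit has an invariant neighbourhood of the form
$(P\times\mathcal B)/K$. Here $P$ is a source fibre, $K$ is the compact
isotropy group, and $\mathcal B$ is a ball in an orthogonal representation of
$K$. On this neighbourhood $\Omega^\bullet(L)$ is the complex of
$K$-equivariant smooth maps $\mathcal B\to\Omega^\bullet(P)$. Radial functions
on the balls give a partition of unity by $d_L$-closed functions. It is
therefore enough to treat one such neighbourhood.

Fix a $K$-invariant metric and a principal connection $\theta$ on $P$. A
harmonic $2$-form $\eta$ on $P$ is invariant under the identity component of
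$K$. So $i_\zeta\eta$ is closed for $\zeta\in\mathfrak k$, and since
$b_1(P)=0$ it equals $d\mu_\eta(\zeta)$ for a unique function
$\mu_\eta(\zeta)$ of mean zero. By uniqueness, the linear map
$\eta\mapsto\langle\mu_\eta,\theta\rangle\in\Omega^1(P)$ is $K$-equivariant.
Its values are thus invariant under the identity component, so that
$i_\zeta d\langle\mu_\eta,\theta\rangle=-d\mu_\eta(\zeta)$. Hence
$\eta+d\langle\mu_\eta,\theta\rangle$ is horizontal.

Let $\omega:\mathcal B\to\Omega^2(P)$ be a cocycle. Hodge theory gives
$\omega(v)=\eta(v)+d\lambda(v)$, where $\eta(v)$ is harmonic and
$\eta,\lambda$ are smooth and equivariant. Put
$\beta(v)=\eta(v)+d\langle\mu_{\eta(v)},\theta\rangle$. Regarded as a form on
$P\times\mathcal B$ with no components along $\mathcal B$, it is invariant and
horizontal, so it descends to the quotient. Finally
$\omega-\rho_L^*\beta=d_L(\lambda-\langle\mu_\eta,\theta\rangle)$.
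\end{proof}

\begin{corollary}\label{cor:compact}
For a Dirac structure as in Proposition~\ref{prop:compact}, in any Courant
algebroid, all obstruction classes vanish and every formal deformation is the
Taylor series of a smooth deformation.
\end{corollary}

This applies in particular to all Poisson manifolds of strong compact type in
the sense of \cite{CFM}, since their source fibres are simply connected.

\chapter{Deformation of Actions on Tori}

The idea of the counterexamples is visible in one equation on the $3$-torus:
\[
g(x,y,s)+g(x,y-f(s),s)=\sum_{n\ge0}2^{-n}f(x-ny).
\]
If $f$ is replaced by $tf$, the left side is $2g$ plus terms of higher order in
$t$. There is therefore a formal solution $g$ for every $f$. But if $f$ is not
constant, then for each $k\ne0$ there are $n$ and $s$ at which the left side
has no Fourier mode $(k,-nk)$. An actual solution thus forces $\hat f(k)=0$ for
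all $k\neq0$, which is absurd. In this chapter we build groups whose relations
impose an equation of this kind and create no formal obstruction.

\section{Construction of the groups}

We treat two cases together. Case (P) will give the Poisson structure and case
(D) the rigid Dirac structure.

In case (P) let $\OO=\Z$ and $\A=\A_0=\{1\}$. In case (D) let
$\OO=\Z[\sqrt2,\sqrt3,\sqrt5,\sqrt7]$, and consider the units
\[
u_1=3+2\sqrt2,\quad u_2=2+\sqrt3,\quad u_3=9+4\sqrt5,\quad u_4=8+3\sqrt7 .
\]
Changing the sign of the $i$-th square root inverts $u_i$ and fixes the other
three units. These sign changes and the multiplications by the $u_i$ generate a
group $\A\cong D_\infty^4$ of additive automorphisms of $\OO$, where $D_\infty$
is the infinite dihedral group. Let $\A_0$ be the set of the $16$ products of
distinct $u_i$, including $1$. In both cases $\A_0$ is a $\mathbb Q$-basis of
the field $\OO\otimes\mathbb Q$. Put $\nu=|\A_0|$.

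Let $m\ge12$ be divisible by $3$. In case (P) take $m=12$, and in case (D) take
$m$ so large that Theorem~\ref{q:arith}(b) applies. Put
\[
T=(\OO\otimes\R)/\OO,\qquad F=T^m,\qquad \f=(\OO\otimes\R)^m .
\]
The group $\GL_m(\Z)$ acts on the torus $F$, and $\A$ acts diagonally. Define
\[
G=\Z^m\rtimes\GL_m(\Z)\ \text{ in case (P)},\qquad
G=\A\times\GL_m(\Z)\ \text{ in case (D)},
\]
where $v\in\Z^m$ acts as the translation by $\sqrt2\,v$.

We write points of $F$ as $(x,q,z)\in T^3\times T^p\times T$, where $p=m-4$.
The first six entries of $q$ are called $y=(y_1,y_2,y_3)$ and
$s=(s_1,s_2,s_3)$. Let $\Lambda_0\subset\GL_m(\Z)$ consist of the maps
\begin{equation}\label{eq:Lambda}
(x,q,z)\longmapsto(\delta x,\;Aq+Bx,\;\varepsilon z+Cq+Dx),
\end{equation}
where $\delta,\varepsilon\in\{\pm1\}$, $A\in\GL_p(\Z)$, and $B,C,D$ are integer
matrices. In case (D) put $\Lambda=\Lambda_0$. In case (P) put
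$\Lambda=\Z^{m-3}\rtimes\Lambda_0$, adjoining the translations in $(q,z)$. Let
$\sigma=\delta\varepsilon:\Lambda\to\{\pm1\}$. We also write $\sigma$ for the
corresponding module of rank one.

We need the following elements of $\GL_m(\Z)$, each of which fixes the
coordinates not mentioned:
\[
r_0:z\mapsto-z,\qquad r_1:z\mapsto-z+s_1,\qquad S:x\mapsto x+y,\qquad
\iota_j:x\leftrightarrow s,\ z\leftrightarrow y_j\quad(j=1,2,3).
\]
Let $\Delta=\langle r_0,r_1\rangle\subset\Lambda$. We adjoin two generators:
\begin{align*}
\Gamma_1&=\langle G,b\mid\lambda b\lambda^{-1}=b^{\sigma(\lambda)}
\text{ for }\lambda\in\Lambda\rangle
=G*_\Lambda(\Z\rtimes_\sigma\Lambda),\\
\Gamma_2&=\langle\Gamma_1,h\mid\lambda h\lambda^{-1}=h^{\sigma(\lambda)}
\text{ for }\lambda\in\Delta\rangle
=\Gamma_1*_\Delta(\Z\rtimes_\sigma\Delta).
\end{align*}
For $j=1,2,3$ and $a\in\A_0$ put $U_{j,a}=(a\iota_j)b(a\iota_j)^{-1}$. The
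conjugates $\iota_jr_0\iota_j$ and $\iota_jr_1\iota_j$ are the maps
$y_j\mapsto-y_j$ and $y_j\mapsto-y_j+x_1$. They lie in $\ker\sigma$ and hence
commute with $b$. It follows that each $U_{j,a}$ commutes with $\Delta$. So
does $S$.

Fix an order of the factors and expand, in the group ring $\Z[\Gamma_1]$,
\[
(2-S)\prod_{j,a}(1+U_{j,a})=\sum_{i=1}^lc_i\gamma_i .
\]
With $h_i=\gamma_ih^{c_i}\gamma_i^{-1}$ we form the palindrome
\[
w=h_1\cdots h_l\;b^{-1}\;h_l\cdots h_1\in\Gamma_2 .
\]
Conjugation by $r_0$ or $r_1$ inverts each $h_i$ and $b$. Therefore
\begin{equation}\label{eq:palin}
\lambda w\lambda^{-1}=w^{\sigma(\lambda)}\qquad(\lambda\in\Delta).
\end{equation}

\begin{definition}
Let $\Gamma$ be the quotient of $\Gamma_2$ by the relation $w=1$. Let $\alpha$
be the action of $\Gamma$ on $F$ that extends the action of $G$ by
$\alpha(b)=\alpha(h)=\id$.
\end{definition}

By Theorem~\ref{q:arith}(c), the groups $G$, $\Lambda$, $\Gamma_1$ and
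$\Gamma_2$ have classifying spaces with finite skeleta. In particular $\Gamma$
is finitely presented.

\section{Rigidity of the actions}

Two actions are called close if they are close on a fixed finite generating
set. We write a map of $F$ near the identity as $\id+\xi$, with $\xi:F\to\f$
small.

\begin{lemma}\label{lem:vertical}
Let $\psi$ be a diffeomorphism of $F$ that is sufficiently $C^1$-close to the
identity and satisfies $r_0\psi r_0=r_1\psi r_1=\psi^{-1}$. Then
$\psi(x,q,z)=(x,q,z+g(x,q))$ for a small function $g$ with values in
$\OO\otimes\R$.
\end{lemma}

\begin{proof}
The map $\psi=\id+\xi$ commutes with the shear $r=r_1r_0:z\mapsto z+s_1$. As
$\xi$ is small, this gives $\xi\circ r=r\xi$, and so
$\xi_z\circ r^n=\xi_z+n\xi_{s_1}$ for all $n$. Since $\xi$ is bounded, we get
$\xi_{s_1}=0$ and then $\xi\circ r=\xi$. The subgroup $\Z s_1$ is dense in $T$
for a dense set of $s_1$. Hence $\xi$ does not depend on $z$.

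Thus $\psi$ covers a map $\id+\eta$ of the $(x,q)$-torus. The relation
$r_0\psi r_0=\psi^{-1}$ says that this map is an involution, so
$\eta+\eta\circ(\id+\eta)=0$. In the supremum norm this gives
$2\|\eta\|\le\|D\eta\|\,\|\eta\|$, and therefore $\eta=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every smooth action $\alpha'$ of $\Gamma$ on $F$ that is sufficiently
$C^\infty$-close to $\alpha$ satisfies $\alpha'(b)=\alpha'(h)=\id$. In case
(D), $\alpha'$ is conjugate to $\alpha$ by a smooth diffeomorphism, which tends
to the identity in $C^1$ as $\alpha'$ tends to $\alpha$.
\end{proposition}

\begin{proof}
By Theorem~\ref{q:FM} we may conjugate $\alpha'$ by a small diffeomorphism and
assume that $\alpha'=\alpha$ on $\SL_m(\Z)$. The new action is still
$C^1$-close to $\alpha$. Each generator $\gamma$ of $\A\times\GL_m(\Z)$
normalizes $\SL_m(\Z)$, so $\alpha(\gamma)^{-1}\alpha'(\gamma)=\id+\xi$
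commutes with $\SL_m(\Z)$. The small map $\xi$ is then equivariant for the
generators of $\SL_m(\Z)$, and hence for the whole group. No nonzero vector in
$\f$ has a bounded orbit, so $\xi=0$. Thus $\alpha'=\alpha$ on
$\A\times\GL_m(\Z)$. It remains to show that $b$ and $h$ act trivially.

By Lemma~\ref{lem:vertical}, $b$ and $h$ translate $z$ by small functions
$f(x,q)$ and $g(x,q)$. Now $b$ commutes with the shears $q\mapsto q+Bx$, and
the points $Bx$ are dense in $T^p$ for a dense set of $x$. So $f$ depends only
on $x$. As $b$ commutes with $-1\in\Lambda_0$, the function $f$ is odd.

It follows that $U_{j,a}$ acts by $y_j\mapsto y_j+f_a(s)$, where
$f_a(s)=af(a^{-1}s)$. The elements $S$ and $U_{j,a}$ thus act on $(x,q)$ alone.
For $\gamma$ in the group they generate, $\gamma h\gamma^{-1}$ translates $z$
by $\gamma_*g=g\circ\alpha'(\gamma)^{-1}$. The relation $w=1$ becomes
\[
2\,(2-S_*)\prod_{j,a}\bigl(1+(U_{j,a})_*\bigr)g=f .
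\]
This holds at first modulo $\OO$, and then exactly, because both sides are
small. Inverting $2-S_*$ by the geometric series gives
\begin{equation}\label{eq:key}
\prod_{j,a}\bigl(1+(U_{j,a})_*\bigr)g=\sum_{n\ge0}2^{-n-2}f(x-ny).
\end{equation}
Let $k=(k_1,k_2,k_3)\neq0$ be a character of $T^3$. We regard each
$k_j\in\Hom(\OO,\Z)$ as a linear form on $\OO\otimes\R$. For $n\ge0$, take the
Fourier coefficient of \eqref{eq:key} with respect to $(x,y)$ at $(k,-nk)$,
keeping the other variables fixed. We obtain
\begin{equation}\label{eq:fourier}
\prod_{j,a}\bigl(1+e^{2\pi i\,n\,k_j(f_a(s))}\bigr)\;\hat g(k,-nk;s,\dots)
=2^{-n-2}\hat f(k).
\end{equation}

Suppose that $f$ is not constant, and choose $j$ with $k_j\ne0$. Since $\A_0$
is a basis of the field $\OO\otimes\mathbb Q$, the forms $k_j\circ a$ with
$a\in\A_0$ span the dual of $\OO\otimes\R$. So $k_j\circ f_a$ is nonconstant
for some $a$, and its range is an interval of positive length. For large $n$
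there is then an $s$ with $n\,k_j(f_a(s))\in\frac12+\Z$. At this $s$ the left
side of \eqref{eq:fourier} vanishes. Hence $\hat f(k)=0$ for every $k\neq0$, a
contradiction.

Thus $f$ is constant and odd, so $f=0$. Then \eqref{eq:key} reads
$2^{3\nu}g=0$.
\end{proof}

\section{Cohomology of $G$ and $\Lambda$}

Let $V^k=C^\infty(F)\otimes\Wedge^k\f$ be the $G$-module of $k$-vector fields
on $F$. We use the Hochschild--Serre spectral sequence and Shapiro's lemma
freely \cite{Bro}. We also use that a central element $c$ acts trivially on
homology and cohomology, so that both vanish if $c-1$ is invertible on the
coefficients.

The next lemma is a variant of the argument by dual orbits of Katok and Katok
\cite{KK}. We need it with twisted coefficients and also for shears.

\begin{lemma}\label{lem:koszul}
Let $\Z^r$ act on $F$ by automorphisms, and freely on an invariant set $\Xi$ of
nonzero characters. Let $V_\Xi\subset C^\infty(F,\mathbb C)$ consist of the
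functions with Fourier support in $\Xi$, and let $W$ be a finite-dimensional
representation of $\Z^r$. Either let $\ell(n)=e^{|n|}$, or let $\ell(n)=1+|n|$
and assume that $W$ is unipotent. Suppose there is a constant $c$ such that
\begin{equation}\label{eq:growth}
|n\cdot k|\le c\,\ell(n)^c|k|,\qquad \ell(n)\le c\,|n\cdot k|^c
\end{equation}
for all $n\in\Z^r$ and all $k\in\Xi$ of minimal norm in their orbit. Then
$H^j(\Z^r;V_\Xi\otimes W)=0$ for $j<r$.
\end{lemma}

\begin{proof}
Choose an element $k$ of minimal norm in each orbit. By \eqref{eq:growth}, the
Fourier coefficients identify $V_\Xi$ with the space $\mathcal S_r$ of families
$(v_{k,n})$ that decay faster than every power of $|k|\ell(n)$. The group acts
by shifting $n$. After filtering $W\otimes\mathbb C$ we may assume that $W$ is
a character, which is trivial in the second case.

Consider the last generator of $\Z^r$, and suppress all indices except the last
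entry of $n$. Up to a nonzero factor, the generator minus the identity is the
operator $u\mapsto(u_{n-1}-\lambda u_n)_n$. Here $\lambda\ne0$, and $\lambda=1$
in the second case. On its kernel $\lambda^nu_n$ is constant, so the operator
is injective. Its image lies in the kernel of the surjection
$\mathcal S_r\to\mathcal S_{r-1}$, $v\mapsto\sum_n\lambda^nv_n$. Conversely, an
element $v$ of that kernel has the preimage
\[
u_n=\lambda^{-n-1}\sum_{i>n}\lambda^iv_i=-\lambda^{-n-1}\sum_{i\le n}\lambda^iv_i .
\]
The first formula for $n\ge0$ and the second for $n<0$ show that
$u\in\mathcal S_r$. Hence
$H^j(\Z^r;\mathcal S_r\otimes W)=H^{j-1}(\Z^{r-1};\mathcal S_{r-1}\otimes W)$,
and the claim follows by induction.
\end{proof}

Write $C^\infty(T^3)\subset C^\infty(F)$ for the functions of $x$ alone.

\begin{lemma}\label{lem:reduce}
The inclusions of coefficients induce isomorphisms
\begin{align*}
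H^j(G;\Wedge^k\f)&\cong H^j(G;V^k)&&(j\le3),\\
H^j(\Lambda;\sigma\otimes C^\infty(T^3)\otimes\Wedge^k\f)
&\cong H^j(\Lambda;\sigma\otimes V^k)&&(j\le2).
\end{align*}
In case (P) the same holds in homology.
\end{lemma}

\begin{proof}
The functions of mean zero on $F$ form a $G$-invariant complement to the
constants. The functions of mean zero in $(q,z)$ form a $\Lambda$-invariant
complement to $C^\infty(T^3)$. In each case it suffices to find a normal
subgroup whose cohomology with values in the complement, tensored with
$\Wedge^k\f$, vanishes in the stated range. We may split the complement into
finitely many summands according to the first relevant coordinate $i$ in which
the frequency is nonzero.

In case (P) take the subgroups of translations. We have
$|e^{2\pi i\sqrt2\,n}-1|\ge c/|n|$ for integers $n\ne0$. So the $i$-th
translation minus the identity is invertible on the $i$-th summand, and all
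homology and cohomology vanish.

For $G$ in case (D) take the subgroup $\Z^4$ generated by the $u_i$. It acts
freely on all nonzero characters. We check \eqref{eq:growth} with
$\ell(n)=e^{|n|}$; the first inequality is clear. By the trace form, the
components of a character $k$ lie in a fixed lattice of the field
$\OO\otimes\mathbb Q$. The field norm of a nonzero component $\kappa$ is
therefore bounded away from zero, and $|\tau(\kappa)|\ge c'|k|^{-15}$ for every
real embedding $\tau$. Since each $u_i>e$, some $\tau$ satisfies
$\tau(\prod u_i^{n_i})=\prod u_i^{|n_i|}\ge e^{|n|}$. Thus
$e^{|n|}\le c\,|n\cdot k|\,|k|^{15}\le c\,|n\cdot k|^{16}$ for minimal $k$, and
Lemma~\ref{lem:koszul} applies with $r=4$.

For $\Lambda$ in case (D) take the abelian normal subgroup of the shears
$(q,z)\mapsto(q+Bx,z+Dx)$. It preserves each summand. It contains the group
$\Z^3$ of shears of the $i$-th coordinate alone, which changes the frequency of
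$x_j$ by $\pm n_jk_i$. On the $i$-th summand $k_i\ne0$, so this action is free,
and $|n|\le c\,|n\cdot k-k|\le2c\,|n\cdot k|$ for minimal $k$.
Lemma~\ref{lem:koszul} applies with $r=3$ and $\ell(n)=1+|n|$. The vanishing
for $j\le2$ passes from $\Z^3$ to the whole group of shears.
\end{proof}

\begin{lemma}\label{lem:G}
In case (D), $H^j(G;V^k)=0$ whenever $j+k\in\{2,3\}$. In case (P), the groups
$H^2(G;V^1)$, $H^0(G;V^2)$ and $H_1(G;V^0)$ vanish.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce} we may replace $V^k$ by $\Wedge^k\f$. In both cases
$\Wedge^2\f$ has no $\SL_m(\Z)$-invariants, because $\R^m\otimes\R^m$ has none.

Consider case (D). For odd $k$, the central element $-1$ acts as $-1$, so all
cohomology vanishes. For $k=2$, Theorem~\ref{q:arith}(a) gives the vanishing of
$H^1$. For $k=0$, use Theorem~\ref{q:arith}(b) and the fact that $D_\infty$ has
no real cohomology in positive degrees.

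In case (P), the terms contributing to $H^2(G;\R^m)$ are
$H^{2-i}(\GL_m(\Z);\Wedge^i(\R^m)^*\otimes\R^m)$. For $i=0,2$ they vanish
because $-1$ acts as $-1$, and for $i=1$ by Theorem~\ref{q:arith}(a). Finally
$H_1(G;\R)=0$, since $G$ has finite abelianization.
\end{proof}

Let $\EE\subset V^1$ be the space of vector fields $f(x)\partial_z$, where
$f:T^3\to\OO\otimes\R$ is smooth and odd. It has infinite dimension.

\begin{lemma}\label{lem:Lambda}
In both cases $H^0(\Lambda;\sigma\otimes V^1)=\EE$, and
\[
H^j(\Lambda;\sigma\otimes V^k)=0\quad\text{for }(j,k)=(1,0),\,(2,0),\,(1,1),\,(0,2).
\]
In case (P) we also have $H_0(\Lambda;\sigma\otimes V^0)=0$.
\end{lemma}

\begin{proof}
The last claim follows from Lemma~\ref{lem:reduce}, since $r_0$ acts as $-1$ on
$\sigma\otimes C^\infty(T^3)$.

Let $\Lambda_+\subset\Lambda$ be the subgroup of index two given by $\delta=1$.
It acts trivially on $C^\infty(T^3)$, so this factor can be taken out of its
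cohomology. As a $\Lambda$-module, $\f$ is a sum of $\nu$ copies of
$W=\R^m=W_x\oplus W_q\oplus W_z$. By Lemma~\ref{lem:reduce} it suffices to
prove:
\begin{enumerate}
\item[(i)] $H^1(\Lambda_+;\sigma)=H^2(\Lambda_+;\sigma)=0$;
\item[(ii)] $H^0(\Lambda_+;\sigma\otimes W)=W_z$ and
$H^1(\Lambda_+;\sigma\otimes W)=0$;
\item[(iii)] $H^0(\Lambda_+;\sigma\otimes W\otimes W)=0$.
\end{enumerate}
Indeed, the cohomology of $\Lambda$ is the part of that of $\Lambda_+$ fixed by
$-1$, and a field $f(x)\partial_z$ is fixed by $-1$ exactly when $f$ is odd.

We have $\Lambda_+=\mathcal U\rtimes J$, where $J=\GL_p(\Z)\times\{\pm1\}$ and
$\mathcal U$ is the unipotent group with entries $B,C,D$ in \eqref{eq:Lambda}.
In case (P) we record the translations as an additional column of $B$ and $D$.
By Theorem~\ref{q:nomizu}, the cohomology of $\mathcal U$ is that of its real
Lie algebra $\uu$. The entries $B_{ij},C_i,D_j$ form a basis of $\uu^*$, with
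\[
dB_{ij}=0,\qquad dC_i=0,\qquad dD_j=-\sum_iC_i\wedge B_{ij}.
\]
As $J$-modules, the $B_{ij}$ span copies of $W_q^*$, the $C_i$ span
$\sigma\otimes W_q$, and the $D_j$ span copies of $\sigma$. Moreover $W_x$ is
trivial and $W_z=\sigma$. All cochain modules are semisimple over $J$, so
taking $J$-invariants commutes with taking cohomology.

(i) We have $H^\bullet(J;\sigma)=0$ because of the central element
$\varepsilon=-1$. The central element $-1\in\GL_p(\Z)$ acts as $-1$ on
$H^1(\uu)$, so $H^\bullet(J;\sigma\otimes H^1(\uu))=0$. The $J$-invariants in
$\sigma\otimes\Wedge^2\uu^*$ are spanned by the forms
$\sum_iC_i\wedge B_{ij}$, which are exact. So all terms of total degree one and
two in the spectral sequence vanish.

(ii) The $\mathcal U$-invariants in $\sigma\otimes W$ form the trivial
$J$-module $\sigma\otimes W_z$, and $H^1(J;\R)=0$. Since $W_q$, $W_q^*$ and
$W_q\otimes W_q$ have no invariants, the $J$-invariants in
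$\sigma\otimes\uu^*\otimes W$ are the cochains $\sum_jD_j\otimes v_j$ with
$v_j\in W_x$. The $W_x$-component of the differential of such a cochain is
$-\sum_{i,j}C_i\wedge B_{ij}\otimes v_j$. It vanishes only if all $v_j$ do.

(iii) The $J$-invariants are the tensors $v\otimes e_z+e_z\otimes v'$ with
$v,v'\in W_x$, where $e_z$ spans $W_z$. Invariance under all shears
$q\mapsto q+Bx$ forces $v=v'=0$.
\end{proof}

\section{Cohomology of the relation}

We now show that the generator $h$ and the relation $w=1$ cancel in cohomology.

\begin{proposition}\label{prop:complex}
There is a connected CW complex $Y$ with finite skeleta and $\pi_1(Y)=\Gamma$
such that, for all $j$ and $k$,
\begin{align*}
H^j(Y;V^k)&\cong H^j(G;V^k)\oplus H^{j-1}(\Lambda;\sigma\otimes V^k),\\
H_j(Y;V^k)&\cong H_j(G;V^k)\oplus H_{j-1}(\Lambda;\sigma\otimes V^k).
\end{align*}
On $H^1$, the projection to the second summand is evaluation on $b$.
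\end{proposition}

\begin{proof}
Put $V=V^k$. The presentations show that $\Gamma_i=\Pi_i\rtimes G$. Here
$\Pi_1$ is free on conjugates of $b$ indexed by $G/\Lambda$, and $\Pi_2$ is
free on these together with conjugates of $h$ indexed by $G/\Delta$. Thus
\[
\Pi_1^{\rm ab}=\Z[G]\otimes_\Lambda\sigma,\qquad
\Pi_2^{\rm ab}=(\Z[G]\otimes_\Lambda\sigma)\oplus(\Z[G]\otimes_\Delta\sigma).
\]
The spectral sequence of this split extension has two rows. It gives natural
split exact sequences
\[
0\to H^j(G;V)\to H^j(\Gamma_i;V)\to\Ext_G^{j-1}(\Pi_i^{\rm ab},V)\to0 .
\]
By Shapiro's lemma, the asserted formula for cohomology therefore holds with
$\Gamma_1$ in place of $Y$.

By \eqref{eq:palin} there is an endomorphism $\vartheta$ of $\Gamma_2$ that
fixes $\Gamma_1$ and sends $h$ to $w$. It commutes with the projection to $G$.
We claim that it induces an automorphism of $H^\bullet(\Gamma_2;V)$. The
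$U_{j,a}$ lie in $\Pi_2$, so they act trivially on $\Pi_2^{\rm ab}$. Hence
$\vartheta$ acts there by
\[
[b]\longmapsto[b],\qquad[h]\longmapsto2^{3\nu+1}(2-S)[h]-[b].
\]
The induced map on
$H^{j-1}(\Lambda;\sigma\otimes V)\oplus H^{j-1}(\Delta;\sigma\otimes V)$ is
triangular, and its first diagonal entry is the identity. To find the second,
take a projective resolution $Q$ of $\sigma$ over $\Delta$. As $S$ commutes
with $\Delta$, right multiplication by $S$ is a chain map of
$\Z[G]\otimes_\Delta Q$. On $\Hom_G(\Z[G]\otimes_\Delta Q,V)=\Hom_\Delta(Q,V)$
it induces the action of $S$ on $V$. So the second diagonal entry is induced by
the operator $2^{3\nu+1}(2-S)$ on $V$. Since $S$ is unipotent, its powers grow
polynomially in every $C^r$-norm, and $\sum_n2^{-n-1}S^n$ is an inverse of
$2-S$. This proves the claim.

Let $e:\Gamma_2\to\Gamma_1$ be the retraction with $e(h)=1$. Let $Y$ be the
double mapping cylinder of cellular maps
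\[
B\Gamma_1\xleftarrow{\ e\ }B\Gamma_2\xrightarrow{\ \vartheta\ }B\Gamma_2
\]
between classifying spaces with finite skeleta. The kernel of $e$ is normally
generated by $h$, so van Kampen's theorem gives $\pi_1(Y)=\Gamma$. By excision
and the claim, $H^\bullet(Y,B\Gamma_1;V)=0$. This proves the formula in
cohomology. In homology the argument is the same, with $\operatorname{Tor}$ in
place of $\Ext$ and $S^{-1}$ in place of $S$.
\end{proof}

\begin{corollary}\label{cor:coh}
In both cases, evaluation on $b$ maps $H^1(\Gamma;V^1)$ onto $\EE$.
\begin{enumerate}
\item[(P)] The groups $H^0(\Gamma;V^2)$, $H^2(\Gamma;V^1)$ and
$H_1(\Gamma;V^0)$ vanish.
\item[(D)] Evaluation on $b$ is an isomorphism $H^1(Y;V^1)\cong\EE$. All other
groups $H^j(Y;V^k)$ with $j+k\in\{2,3\}$ vanish.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:complex} with Lemmas~\ref{lem:G} and
\ref{lem:Lambda}. The homology and cohomology of $\Gamma$ and of $Y$ agree in
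degrees $0$ and $1$, and $H^2(\Gamma;V^1)$ injects into $H^2(Y;V^1)$.
\end{proof}

\chapter{Dirac Structures on Flat Bundles}

We now transfer the results of the last chapter to the standard Courant
algebroid. We first describe the Dirac structures near the one defined by a
flat bundle. Two choices of the base then give the two counterexamples.

\section{Suspension of the actions}

Let $N$ be a closed connected manifold with $\pi_1(N)=\Gamma$, and let
\[
M=(\widetilde N\times F)/\Gamma\longrightarrow N
\]
be the flat bundle with holonomy $\alpha$. Write $TM=\HH\oplus\VV$ for the
splitting into horizontal and vertical vectors. We consider the Dirac structure
\[
L=\HH\oplus\HH^\circ\subset TM\oplus T^*M
\]
with the complement $\VV\oplus\VV^\circ$, where ${}^\circ$ denotes the
annihilator.

\begin{lemma}\label{lem:HL}
We have $H^n(L)=\bigoplus_{j+k=n}H^j(N;V^k)$.
\end{lemma}

\begin{proof}
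As a Lie algebroid, $L$ is the semidirect product of $\HH$ with the abelian
bundle $\HH^\circ=\VV^*$, on which $\HH$ acts by Lie derivatives. So
$\Omega^n(L)=\bigoplus_{j+k=n}\Gamma(\Wedge^j\HH^*\otimes\Wedge^k\VV)$. The
summands are the spaces $\Omega^j(N;V^k)$ of forms with values in the local
systems $V^k$, and $d_L$ is their de Rham differential. The homotopy in the
Poincar\'e lemma preserves smooth dependence on the fibre variable. These
complexes therefore come from fine resolutions of the local systems.
\end{proof}

\section{Deformed Dirac structures as connections}

Write $\omega\in\Omega^2(L)$ as
\[
\omega=(\beta,a,\pi)\in\Omega^2(N;V^0)\oplus\Omega^1(N;V^1)\oplus\Omega^0(N;V^2).
\]
Thus $\beta$ is a horizontal $2$-form and $\pi$ is a vertical bivector field.
The graph $\HH_a$ of $a:\HH\to\VV$ is a connection, and
\[
\gra\omega=\{X+i_X\beta+\pi^\sharp\xi+\xi:\ X\in\HH_a,\ \xi\in\HH_a^\circ\}.
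\]
These are the coupling data of Vorobjev; see \cite{Wad} for the Dirac case. We
need only part of their integrability conditions. Let $\tilde v$ denote the
$\HH_a$-horizontal lift of a vector field $v$ on $N$, and let $d_a$ be the
covariant differential.

\begin{lemma}\label{lem:coupling}
If $\MC(\omega)=0$, then $\Lie_{\tilde v}\pi=0$ for all $v$. If $\pi=0$, then
$\MC(\omega)=0$ exactly when $\HH_a$ is flat and $d_a\beta=0$. Both statements
also hold for power series modulo $t^{n+1}$.
\end{lemma}

\begin{proof}
For sections $\xi,\eta$ of $\HH_a^\circ$ we have
\[
\langle[\tilde v+i_{\tilde v}\beta,\ \pi^\sharp\xi+\xi],\ \pi^\sharp\eta+\eta\rangle
=(\Lie_{\tilde v}\pi)(\xi,\eta)-d(i_{\tilde v}\beta)(\pi^\sharp\xi,\pi^\sharp\eta).
\]
The last term is zero, because $i_{\tilde v}\beta$ restricts to zero on the
fibres. As $\Lie_{\tilde v}\pi$ is vertical, the first claim follows. For
$\pi=0$, the only remaining components of \eqref{eq:MC} are
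$\xi([\tilde v_1,\tilde v_2])$ and $d\beta(\tilde v_1,\tilde v_2,\tilde v_3)$.
All these identities are polynomial in $\omega$, so they apply to power series.
\end{proof}

\begin{lemma}\label{lem:nearby}
If $\omega=(\beta,a,\pi)$ is sufficiently $C^\infty$-small and
$\MC(\omega)=0$, then $\pi=0$ and $\HH_a$ is flat. The holonomy of $\HH_a$
along $b$ is the identity.
\end{lemma}

\begin{proof}
Let $A_0\in\SL_m(\Z)$ consist of $m/3$ diagonal blocks, each equal to the
companion matrix of $X^3-X-1$. Its eigenvalues have moduli $\mu$ and
$\mu^{-1/2}$ with $\mu>1$. On $\Wedge^2\f$ the moduli are $\mu^2$, $\mu^{1/2}$
and $\mu^{-1}$. So $\Wedge^2\f=E^-\oplus E^+$, where $A_0|_{E^-}$ and
$A_0^{-1}|_{E^+}$ have norm at most $\kappa<1$ for suitable norms. We give
$\Wedge^2\f$ the maximum of these two norms.

Let $\varphi$ be the parallel transport of $\HH_a$ along a fixed loop
representing $A_0$. It is $C^1$-close to $A_0$. By Lemma~\ref{lem:coupling} it
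preserves the restriction of $\pi$ to the base fibre. On that fibre, in the
supremum norm, we thus have $\|\pi\circ\varphi-A_0\pi\|\le\epsilon\|\pi\|$ with
$\epsilon<1-\kappa$. Therefore
\[
\|\pi^-\|\le\kappa\|\pi^-\|+\epsilon\|\pi\|,\qquad
\|\pi^+\|\le\kappa\bigl(\|\pi^+\|+\epsilon\|\pi\|\bigr).
\]
Hence $\pi$ vanishes on this fibre, and by parallel transport everywhere.
Lemma~\ref{lem:coupling} now shows that $\HH_a$ is flat. Its holonomy is an
action of $\Gamma$ that is $C^\infty$-close to $\alpha$, and
Proposition~\ref{prop:rigid} applies.
\end{proof}

For a cocycle $\omega=(\beta,a,\pi)$ define the period
$\per(\omega)=\oint_ba\in V^1$. This makes sense because $\alpha(b)=\id$. Up to
sign, it is the value on $b$ of the class
$[a]\in H^1(N;V^1)=H^1(\Gamma;V^1)$.

\begin{proposition}\label{prop:period}
The period is a linear surjection $H^2(L)\to\EE$. It vanishes on every cocycle
that is tangent to a smooth deformation.
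\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:HL} and Corollary~\ref{cor:coh}.
For a smooth deformation $(\beta_t,a_t,\pi_t)$, the holonomy of $\HH_{a_t}$
along $b$ is $\id+t\oint_b\dot a_0+O(t^2)$. By Lemma~\ref{lem:nearby} it is the
identity for all small $t$.
\end{proof}

\section{Poisson manifolds}

\begin{theorem}\label{thm:poisson}
There is a Poisson structure $\Pi$ of constant rank $4$ on a closed manifold of
dimension $16$ with the following properties.
\begin{enumerate}
\item Every deformation of $\Pi$ of finite order extends to a formal
deformation.
\item The Poisson $2$-cocycles that are tangent to smooth families of Poisson
structures lie in a subspace of infinite codimension in the space of all
$2$-cocycles.
\end{enumerate}
\end{theorem}

\begin{proof}
Take case (P). By Theorem~\ref{q:gompf} we may choose $N$ to be a closed
symplectic $4$-manifold, so that $\dim M=16$. Let $\Omega$ be the pull-back to
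$M$ of the symplectic form. It is closed, and it is nondegenerate on $\HH$. So
$\tau_\Omega$ is an automorphism of $TM\oplus T^*M$, and $\tau_\Omega L$ is the
graph of a Poisson structure $\Pi$ of rank $4$. The deformations of $\Pi$, both
formal and smooth, thus correspond to those of $L$. The second property is
Proposition~\ref{prop:period}.

For the first, let $(\beta_t,a_t,\pi_t)$ be a deformation of $L$ of order $n$,
polynomial of degree at most $n$. We extend it to order $n+1$. By
Lemma~\ref{lem:coupling}, the lowest nonzero coefficient of $\pi_t$ would be an
element of $H^0(\Gamma;V^2)=0$. Hence $\pi_t=0$.

The curvature of $a_t$ is then $t^{n+1}c+\dots$, where $c\in\Omega^2(N;V^1)$ is
closed by the Bianchi identity. On $\widetilde N$ every closed $V^1$-valued
$1$-form is exact. Successive formal changes of trivialization $\exp(t^i\xi_i)$
therefore bring $a_t$ into the form $t^{n+1}a'+\dots$ there. They do not change
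the leading term of the curvature, so $c=da'$ on $\widetilde N$. The exact
sequence
\[
0\to H^2(\Gamma;V^1)\to H^2(N;V^1)\to H^2(\widetilde N;V^1)
\]
and Corollary~\ref{cor:coh} show that $c$ is exact on $N$. We can thus add a
term $t^{n+1}a_{n+1}$ which makes $a_t$ flat modulo $t^{n+2}$.

Now $d_{a_t}\beta_t=t^{n+1}\gamma+\dots$. The form $\gamma\in\Omega^3(N;V^0)$
is closed, because $d_{a_t}^2\equiv0$ modulo $t^{n+2}$. By Poincar\'e duality
and Corollary~\ref{cor:coh},
\[
H^3(N;V^0)\cong H_1(N;V^0)=H_1(\Gamma;V^0)=0 .
\]
So a term $t^{n+1}\beta_{n+1}$ removes $\gamma$. By Lemma~\ref{lem:coupling}
the result is a deformation of order $n+1$.
\end{proof}

\section{Rigidity without formal obstructions}

In case (D) we can make the obstruction space itself vanish, and we can
determine all nearby Dirac structures. This is the main result of the paper.

\begin{theorem}\label{thm:main}
There are a closed connected manifold $M$ and a Dirac structure
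$L\subset TM\oplus T^*M$ with the following properties.
\begin{enumerate}
\item $H^3(L)=0$, and $H^2(L)$ is infinite-dimensional. In particular, every
deformation of finite order extends to a formal deformation.
\item Every Dirac structure sufficiently $C^\infty$-close to $L$ has the form
$\Psi_*\tau_{d\lambda}L$, where $\lambda\in\Omega^1(M)$ and $\Psi$ is a
diffeomorphism isotopic to the identity.
\item A $2$-cocycle of $L$ is tangent to a smooth deformation if and only if it
is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Take case (D). Replace the $4$-skeleton of $Y$ by a homotopy equivalent finite
simplicial complex of dimension $4$, and embed it in $\R^{10}$. Let $N$ be the
boundary of a smooth regular neighbourhood. This neighbourhood is obtained from
a collar of $N$ by attaching handles of index at least $6$. Hence
$\pi_1(N)=\Gamma$ and $H^j(N;V^k)=H^j(Y;V^k)$ for $j\le3$.

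By Lemma~\ref{lem:HL} and Corollary~\ref{cor:coh}, we have $H^3(L)=0$ and
$\per:H^2(L)\to\EE$ is an isomorphism. Together with Theorem~\ref{thm:keller}
this proves the first property. By Proposition~\ref{prop:period}, a cocycle
tangent to a smooth deformation is exact. The converse is
Lemma~\ref{lem:gauge} with $\beta_t=0$. This proves the third property.

For the second, let $\gra(\beta,a,\pi)$ be a Dirac structure close to $L$. By
Lemma~\ref{lem:nearby}, $\pi=0$ and $\HH_a$ is flat. By
Proposition~\ref{prop:rigid}, the holonomies of $\HH$ and $\HH_a$ are conjugate
by a diffeomorphism $\varphi$ of the base fibre that is $C^1$-close to the
identity. Choose a path from the base point to a given point of $N$, and let
$\mathcal P$ and $\mathcal P_a$ be the two parallel transports along it. Define
$\Psi=\mathcal P_a\,\varphi\,\mathcal P^{-1}$ on the fibre over that point.
This does not depend on the path, and it gives a diffeomorphism of $M$ with
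$\Psi_*\HH=\HH_a$. As the paths can be taken from a compact family, $\Psi$ is
$C^1$-close to the identity and hence isotopic to it.

Pulling the Dirac structure back by $\Psi$ gives $\gra(\beta',0,0)$ with a
closed form $\beta'\in\Omega^2(N;V^0)$. Since $H^2(N;V^0)=0$, there is a
$\lambda\in\Omega^1(M)$ such that $d\lambda$ and $\beta'$ agree on $\HH$. Then
$\gra(\beta',0,0)=\tau_{d\lambda}L$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item All Dirac structures near $L$ are isomorphic to $L$, so their third
cohomology vanishes too. Statement $(\ast)$ therefore remains false if one
assumes $H^3=0$ on a whole neighbourhood of $L$.
\item The equivalence used in \cite{K,KW} allows diffeomorphisms only. In the
second property we also allow exact gauge transformations, as one must if the
trivial infinitesimal deformations are to be the exact cocycles. The third
property does not involve any notion of equivalence.
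\item The proof also gives a statement about the foliation $\HH$. Its
obstruction space $H^2(N;V^1)$ is zero and its space $H^1(N;V^1)$ of
infinitesimal deformations has infinite dimension, yet every nearby foliation
is isotopic to it.
\item Theorem~\ref{thm:poisson} shows that all obstruction classes vanish, not
that the third Poisson cohomology does. We do not know whether $(\ast)$ holds
for Poisson structures. We have not tried to minimize the dimensions.
\end{enumerate}
\end{remarks}

\appendix
\chapter{Quoted Results}

\begin{quoted}[Weinstein and Zung, in the form of {\cite[Corollary 2]{CS}}]
\label{q:lin}
Let $\mathcal G$ be a Hausdorff Lie groupoid with proper source map. Let $P$,
$K$ and $\mathcal N$ be the source fibre, the isotropy group and the normal
representation at a point. Then the orbit of that point has an invariant
neighbourhood over which $\mathcal G$ is isomorphic to
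$(P\times P\times\mathcal N)/K\rightrightarrows(P\times\mathcal N)/K$.
Equivalently, $\mathcal N$ may be replaced by an invariant open ball.
\end{quoted}

\begin{quoted}[Fisher and Margulis {\cite[Theorem 1.1]{FM}}]\label{q:FM}
Let $m\ge3$, and let $\SL_m(\Z)$ act on a torus by automorphisms. Every smooth
action sufficiently $C^\infty$-close to this one is conjugate to it by a smooth
diffeomorphism. The diffeomorphism is arbitrarily $C^1$-close to the identity
if the actions are close enough.
\end{quoted}

\begin{quoted}\label{q:arith}
\begin{enumerate}
\item[(a)] For $m\ge3$ and every finite-dimensional rational representation $W$
of $\SL_m(\R)$, we have $H^1(\SL_m(\Z);W)=0$ \textup{\cite[\S16]{BMS}}.
\item[(b)] For all sufficiently large $m$, we have $H^j(\SL_m(\Z);\R)=0$ for
$1\le j\le3$ \textup{\cite{Bor}}.
\item[(c)] The group $\GL_m(\Z)$ has a classifying space with finite skeleta
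\textup{\cite{BS}}. This property passes to extensions, amalgamated products
and subgroups of finite index \textup{\cite[\S7.2]{Geo}}.
\end{enumerate}
\end{quoted}

\begin{quoted}[Nomizu \cite{Nom}]\label{q:nomizu}
Let $\mathcal U$ be a lattice in a simply connected nilpotent Lie group with
Lie algebra $\uu$, and let $W$ be a finite-dimensional unipotent representation
of that Lie group. Then there is a natural isomorphism
$H^\bullet(\uu;W)\cong H^\bullet(\mathcal U;W)$.
\end{quoted}

Nomizu treats trivial coefficients. The unipotent case follows by the five
lemma.

\begin{quoted}[Gompf \cite{Gom}]\label{q:gompf}
Every finitely presented group is the fundamental group of a closed symplectic
$4$-manifold.
\end{quoted}

\begin{thebibliography}{99}

\bibitem{ARZ} T.~Ariel, R.~Rubio, M.~Zambon, \emph{On the Dirac complement
problem}, arXiv:2607.15428.

\bibitem{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, \emph{Solution of the congruence
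subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math.
IH\'ES 33 (1967), 59--137.

\bibitem{Bor} A.~Borel, \emph{Stable real cohomology of arithmetic groups},
Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 235--272.

\bibitem{BS} A.~Borel, J.-P.~Serre, \emph{Corners and arithmetic groups},
Comment. Math. Helv. 48 (1973), 436--491.

\bibitem{Bro} K.~S.~Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{CP} V.~Cort\'es, P.~N.~Pilatus, \emph{Deformations of generalized
complex structures on $\mathcal G$-flat transitive Courant algebroids},
arXiv:2609.35640.

\bibitem{Cou} T.~Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc. 319
(1990), 631--661.

\bibitem{CFM} M.~Crainic, R.~L.~Fernandes, D.~Mart\'inez Torres, \emph{Poisson
manifolds of compact types (PMCT 1)}, J. Reine Angew. Math. 756 (2019),
101--149.

\bibitem{CS} M.~Crainic, I.~Struchiner, \emph{On the linearization theorem for
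proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 723--746;
arXiv:1103.5245.

\bibitem{FM} D.~Fisher, G.~Margulis, \emph{Local rigidity of affine actions of
higher rank groups and lattices}, Ann. of Math. 170 (2009), 67--122;
arXiv:math/0408213.

\bibitem{FZ} Y.~Fr\'egier, M.~Zambon, \emph{Simultaneous deformations and
Poisson geometry}, Compos. Math. 151 (2015), 1763--1790.

\bibitem{Geo} R.~Geoghegan, \emph{Topological Methods in Group Theory},
Springer, 2008.

\bibitem{GTZ} S.~Geudens, A.~G.~Tortorella, M.~Zambon, \emph{Deformations of
symplectic foliations}, arXiv:2110.05298.

\bibitem{Gom} R.~Gompf, \emph{A new construction of symplectic manifolds},
Ann. of Math. 142 (1995), 527--595.

\bibitem{Gua} M.~Gualtieri, \emph{Generalized complex geometry}, Ann. of Math.
174 (2011), 75--123.

\bibitem{GMS} M.~Gualtieri, M.~Matviichuk, G.~Scott, \emph{Deformation of Dirac
structures via $L_\infty$ algebras}, arXiv:1702.08837.

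\bibitem{Hit} N.~Hitchin, \emph{Deformations of holomorphic Poisson manifolds},
Mosc. Math. J. 12 (2012), 567--591.

\bibitem{KK} A.~Katok, S.~Katok, \emph{Higher cohomology for abelian groups of
toral automorphisms}, Ergodic Theory Dynam. Systems 15 (1995), 569--592.

\bibitem{K} F.~Keller, \emph{Deformation von Lie-Algebroiden und
Dirac-Strukturen}, Diplomarbeit, Universit\"at Freiburg, 2004.

\bibitem{KW} F.~Keller, S.~Waldmann, \emph{Formal deformations of Dirac
structures}, J. Geom. Phys. 57 (2007), 1015--1036; arXiv:math/0606674.

\bibitem{LWX} Z.-J.~Liu, A.~Weinstein, P.~Xu, \emph{Manin triples for Lie
bialgebroids}, J. Differential Geom. 45 (1997), 547--574.

\bibitem{Mar} I.~M\u arcu\c t, \emph{Deformations of the Lie--Poisson sphere of
a compact semisimple Lie algebra}, Compos. Math. 150 (2014), 568--578.

\bibitem{NR} A.~Nijenhuis, R.~W.~Richardson, \emph{Deformations of Lie algebra
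structures}, J. Math. Mech. 17 (1967), 89--105.

\bibitem{Nom} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces
of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.

\bibitem{OP} Y.-G.~Oh, J.-S.~Park, \emph{Deformations of coisotropic
submanifolds and strong homotopy Lie algebroids}, Invent. Math. 161 (2005),
287--360; arXiv:math/0305292.

\bibitem{Roy} D.~Roytenberg, \emph{Quasi-Lie bialgebroids and twisted Poisson
manifolds}, Lett. Math. Phys. 61 (2002), 123--137.

\bibitem{Wad} A.~Wade, \emph{Poisson fiber bundles and coupling Dirac
structures}, Ann. Global Anal. Geom. 33 (2008), 207--217.

\end{thebibliography}
\end{document}
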